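\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\HF}{H_N^{\rm F}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\scp}[2]{\langle #1 , #2 \rangle}
\newcommand{\proj}[1]{| #1 \rangle\langle #1 |}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short derivation of the Landau--Pekar equations\\ for many weakly coupled bosons}
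\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\frenchspacing

\begin{abstract}
Leopold, Mitrouskas and Seiringer proved, with an explicit error bound, that the Landau--Pekar equations approximate the Fr\"ohlich dynamics of many weakly coupled bosons. We give a short proof of their theorem that uses only the quadratic form of the Hamiltonian and no Gross transform. The time derivative of the total number of excitations is a single matrix element, which we bound with the Lieb--Yamazaki commutator estimate and Hardy's inequality. The argument also covers all classical initial data of finite energy, and it reduces the growth of the error from $e^{C(1+|t|)^3}$ to $e^{C(1+|t|)}$.
\end{abstract}

\section{Introduction}

This paper concerns a gas of $N$ bosons that is weakly coupled to a field of optical phonons. Its states are unit vectors in
\begin{equation}
\mathcal H^{(N)} = L^2_s(\R^{3N})\otimes \mathcal F_s ,
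\end{equation}
where the first factor consists of the permutation symmetric wave functions and the second is the bosonic Fock space over $L^2(\R^3)$, with vacuum $\Omega$. A state $\Psi_N$ evolves into $\Psi_{N,t}=e^{-i\HF t}\Psi_N$, where
\begin{equation}\label{eq:H}
\HF=\sum_{j=1}^N\Big[-\Delta_j+\frac1{\sqrt N}\int \frac{d^3k}{\abs k}\,\big(e^{ikx_j}a_k+e^{-ikx_j}a_k^*\big)\Big]+\cN
\end{equation}
is the Fr\"ohlich Hamiltonian in mean-field scaling. The phonon operators obey $[a_k,a_l^*]=\delta(k-l)$ and $[a_k,a_l]=0$, and $\cN=\int d^3k\,a_k^*a_k$. Since $\abs k^{-1}\notin L^2(\R^3)$, formula \eqref{eq:H} has to be read as a quadratic form; see Section~\ref{sec:H}. An additional $N$-independent coupling constant $\sqrt\alpha$ would only change the constants below.

For large $N$, a Pekar product state $\psi^{\otimes N}\otimes W(\sqrt N\varphi)\Omega$, with Weyl operator
\begin{equation}
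W(f)=\exp\Big(\int d^3k\,\big(f(k)a_k^*-\overline{f(k)}a_k\big)\Big),
\end{equation}
should approximately keep its form, while $\psi$ and $\varphi$ follow the Landau--Pekar equations
\begin{equation}\label{eq:LP}
i\partial_t\psi_t=(-\Delta+\Phi_{\varphi_t})\psi_t,\qquad i\partial_t\varphi_t=\varphi_t+\sigma_{\psi_t}.
\end{equation}
The potential and the source are given by
\begin{equation}
\Phi_\varphi(x)=2\Re\int\frac{d^3k}{\abs k}\,e^{ikx}\varphi(k),\qquad
\sigma_\psi(k)=\frac1{\abs k}\int d^3x\,e^{-ikx}\abs{\psi(x)}^2 .
\end{equation}
Leopold, Mitrouskas and Seiringer \cite[Theorem 2.1]{LMS} proved a quantitative version of this statement for initial states that are close to a Pekar state and whose energy per particle has small variance. Our purpose is to give a simpler proof of their theorem.

The equations \eqref{eq:LP} go back to \cite{LP}, where they describe one strongly coupled polaron; for their derivation in that regime see \cite{FG,LMRSS}. In the mean-field regime, two other derivations have appeared since \cite{LMS}. Leopold \cite{L} avoids the Gross transform by passing to an excitation Fock space and propagating the energy of the excitations. He obtains a better rate in $N$ and convergence in a stronger norm, which we do not recover. His theorem does not contain that of \cite{LMS}, however: it needs smoother classical data, its error grows faster in time, and it involves the initial kinetic energy outside the condensate in place of the variance. Gautier \cite{G} treats very general states of finite energy by means of Wigner measures and the Gross transform, without a rate. For the more singular renormalized Nelson model we refer to \cite{AF,FLLM}.

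The proof in \cite{LMS} counts excitations after conjugating the dynamics with the Gross transform. It relies on the description of the operator domain from \cite{GW}, extended to $N$ particles, on an operator bound from \cite{FS}, and on the propagation of $H^2$ regularity for \eqref{eq:LP}. The derivative of the dressed counting functional has nine terms, and the dressing must be removed at the end. Three observations make all of this unnecessary.
\begin{enumerate}
\item If excited particles and excited phonons are counted together, the time derivative of their number is one matrix element; see \eqref{eq:identity}.
\item In this matrix element, the phonon momenta $\abs k>K$ can be estimated directly by the commutator method of Lieb and Yamazaki \cite{LY}. The bound contains both a factor $K^{-1/2}$ and the square root of the relative number of excited phonons. The kinetic energy per particle therefore only has to be bounded, not small.
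\item For $\abs k\le K$ we need the kinetic energy of particle $2$ when particle $1$ is excited. This is controlled by the variance through an identity for the undressed quadratic form; see \eqref{eq:qLq}.
\end{enumerate}

Several ideas in our proof are taken from earlier work. The counting functional is that of Leopold and Pickl \cite{LP18}, who combined the methods of \cite{P} and \cite{RS}. The use of the variance and the averaging over the particle index in Section~\ref{sec:estimate} come from \cite{LP20,LMS}; in particular, Lemma~\ref{lem:variance} is an undressed version of \cite[Lemma 5.1]{LMS}. The cancellation behind the first observation is familiar from Bogoliubov theory \cite{FLMP,L}, and Hardy's inequality is a standard tool in the counting method \cite{KP}. No estimate from these papers is assumed. Apart from textbook facts, we only quote the well-posedness of \eqref{eq:LP} in the energy space.

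Section~\ref{sec:results} contains the statements, and Section~\ref{sec:prelim} fixes the notation and constructs the Hamiltonian. Section~\ref{sec:main} reduces the main theorem to a differential inequality, which is proved in Sections~\ref{sec:variance} and~\ref{sec:derivative}. Section~\ref{sec:product} treats exact product states and is not needed for the main theorem.

\section{Main results}\label{sec:results}

For a unit vector $\Psi_N\in\mathcal H^{(N)}$, let $\gamma^{(1,0)}_{\Psi_N}$ be the density matrix on $L^2(\R^3)$ obtained from $\proj{\Psi_N}$ by tracing out the phonons and the particles $2,\dots,N$. Let $E(\Psi_N)=N^{-1}\scp{\Psi_N}{\HF\Psi_N}$. As in \cite{LMS}, we put
\begin{align}
a(\Psi_N,\psi)&=\tr\big|\gamma^{(1,0)}_{\Psi_N}-\proj\psi\big|,\\
b(\Psi_N,\varphi)&=N^{-1}\norm{\cN^{1/2}W^*(\sqrt N\varphi)\Psi_N}^2,\\
c(\Psi_N)&=\norm{(N^{-1}\HF-E(\Psi_N))\Psi_N}^2 .
\end{align}
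The classical dynamics is provided by the following known result.

\begin{proposition}[{\cite[Lemma 2.1]{FG}; see also \cite{G}}]\label{prop:LP}
For every $(\psi,\varphi)\in H^1(\R^3)\times L^2(\R^3)$, the equations \eqref{eq:LP} have a unique solution in $C(\R;H^1\times L^2)$ with this initial value. It conserves $\norm{\psi_t}$ and the energy
$\mathcal E=\norm{\nabla\psi_t}^2+2\Re\scp{\sigma_{\psi_t}}{\varphi_t}+\norm{\varphi_t}^2$.
\end{proposition}

\begin{theorem}\label{thm:main}
Let $(\psi,\varphi)\in H^1(\R^3)\times L^2(\R^3)$ with $\norm\psi=1$, and let $(\psi_t,\varphi_t)$ be the corresponding solution of \eqref{eq:LP}. Let $N\ge1$, and let $\Psi_N\in\mathcal D(\HF)$ be a unit vector with $\abs{E(\Psi_N)}\le E_0$. Then, for all $t\in\R$,
\begin{align}
a(\Psi_{N,t},\psi_t)&\le\sqrt{a(\Psi_N,\psi)+b(\Psi_N,\varphi)+c(\Psi_N)+N^{-1/2}}\;e^{C(1+\abs t)},\label{eq:main-a}\\
b(\Psi_{N,t},\varphi_t)&\le\big(a(\Psi_N,\psi)+b(\Psi_N,\varphi)+c(\Psi_N)+N^{-1/2}\big)\,e^{C(1+\abs t)},\label{eq:main-b}
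\end{align}
where $C$ depends only on $E_0$ and on upper bounds for $\norm\psi_{H^1}$ and $\norm\varphi$.
\end{theorem}

\begin{remark}
Theorem 2.1 of \cite{LMS} asserts \eqref{eq:main-a} and \eqref{eq:main-b} with the larger factor $e^{C(1+\abs t)^3}$, under the stronger assumptions $\psi\in H^2$ and $(1+k^2)^{1/2}\varphi\in L^2$, and with $C$ depending on the corresponding norms and on $E_0$. It is therefore contained in Theorem~\ref{thm:main}.
\end{remark}

Pekar states with $\psi\in H^2$ do not belong to $\mathcal D(\HF)$ \cite{GW,LMS}. Changing one step of the proof covers them too.

\begin{theorem}\label{thm:product}
Let $(\psi,\varphi)\in H^2(\R^3)\times L^2(\R^3)$ with $\norm\psi=1$, and let $\Psi_N=\psi^{\otimes N}\otimes W(\sqrt N\varphi)\Omega$. Then, with $C$ depending only on $\norm\psi_{H^2}$ and $\norm\varphi$,
\begin{equation}
a(\Psi_{N,t},\psi_t)\le N^{-1/4}e^{C(1+\abs t)},\qquad b(\Psi_{N,t},\varphi_t)\le N^{-1/2}e^{C(1+\abs t)} .
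\end{equation}
\end{theorem}

\begin{remark}
By the Cauchy--Schwarz inequality, this implies the bounds for Pekar states in \cite[Theorem 2.2]{LMS}, where $\sqrt{\cN/N}$ appears instead of $\cN/N$. For smoother data, better rates in $N$ are proved in \cite{L}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic estimates}

Scalar products are antilinear in the first argument. Constants $C$ may depend on the quantities listed in Theorem~\ref{thm:main}, but never on $N$, $t$ or a cutoff. We work on $L^2(\R^{3N})\otimes\mathcal F_s$ and call the vectors in $\mathcal H^{(N)}$ symmetric. We set
\begin{equation}
H_N^0=-\sum_{j=1}^N\Delta_j+\cN,\qquad \cQ=\mathcal D\big((H_N^0)^{1/2}\big),\qquad R=\Big(\frac{\cN+1}{N}\Big)^{1/2}.
\end{equation}
The operator $a(f)=\int d^3k\,\overline{f(k)}a_k$ and its adjoint satisfy
\begin{equation}\label{eq:a}
\norm{a(f)\xi}\le\norm f\,\norm{\cN^{1/2}\xi},\qquad \norm{a^*(f)\xi}\le\norm f\,\norm{(\cN+1)^{1/2}\xi}.
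\end{equation}
Given $\psi\in H^1(\R^3)$ with $\norm\psi=1$, we write $p_j$ for the projection $\proj\psi$ in the variable $x_j$, and $q_j=1-p_j$. Both preserve $\cQ$, because
\begin{equation}\label{eq:p}
\norm{\nabla_jp_j\xi}\le\norm{\nabla\psi}\,\norm\xi .
\end{equation}

By the Sobolev inequality, $\norm{\Phi_\varphi u}\le\norm{\Phi_\varphi}_{L^6}\norm u_{L^3}\le C\norm\varphi\,\norm u_{H^1}$. Moreover, $\norm{\nabla\abs\psi^2}_{L^1}\le2\norm{\nabla\psi}$ gives
\begin{equation}\label{eq:sigma}
\abs{\sigma_\psi(k)}\le\min\big\{\abs k^{-1},\,2\norm{\nabla\psi}\,\abs k^{-2}\big\},\qquad\text{so that}\quad\norm{\sigma_\psi}^2\le16\pi\norm{\nabla\psi}.
\end{equation}
These bounds and \eqref{eq:LP} show that $t\mapsto(\psi_t,\varphi_t)$ is $C^1$ with values in $H^{-1}\times L^2$. They also give $\mathcal E\ge\norm{\nabla\psi_t}^2-32\pi\norm{\nabla\psi_t}+\frac12\norm{\varphi_t}^2$, and hence
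\begin{equation}\label{eq:classical}
\norm{\psi_t}_{H^1}+\norm{\varphi_t}+\norm{\sigma_{\psi_t}}\le C\qquad\text{for all }t\in\R .
\end{equation}

\subsection{Weyl operators}

The unitary $W(f)$ is strongly continuous in $f\in L^2(\R^3)$ and satisfies
\begin{equation}\label{eq:Weyl}
W(f)W(g)=e^{-i\Im\scp fg}W(f+g),\qquad W^*(f)a_kW(f)=a_k+f(k).
\end{equation}
It preserves $\cQ$, since the second relation implies
\begin{equation}\label{eq:WeylN}
\norm{\cN^{1/2}W(f)\xi}\le\norm{\cN^{1/2}\xi}+\norm f\,\norm\xi .
\end{equation}
For $\xi\in\mathcal D(\cN^{1/2})$ we have $W(g)\xi-\xi=\int_0^1ds\,W(sg)(a^*(g)-a(g))\xi$. Together with \eqref{eq:Weyl}, this yields the usual formula for the derivative along a $C^1$ curve $f_t$ in $L^2(\R^3)$,
\begin{equation}\label{eq:Weyldot}
i\partial_tW^*(f_t)\xi=-\big(a(i\dot f_t)+a^*(i\dot f_t)+\Im\scp{\dot f_t}{f_t}\big)W^*(f_t)\xi .
\end{equation}

\subsection{The Fr\"ohlich Hamiltonian}\label{sec:H}

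For $0<K<\infty$, let
\begin{equation}
A_j^K=\frac1{\sqrt N}\int_{\abs k\le K}\frac{d^3k}{\abs k}\,e^{ikx_j}a_k .
\end{equation}
The next lemma is the estimate of Lieb and Yamazaki \cite{LY}.

\begin{lemma}\label{lem:LY}
For $\xi,\eta\in\cQ$, the limit $\scp\xi{A_j\eta}:=\lim_{K\to\infty}\scp\xi{A_j^K\eta}$ exists, and
\begin{align}
\abs{\scp\xi{A_j^K\eta}}&\le\sqrt{4\pi K}\,\norm\xi\,\norm{R\eta},\label{eq:low}\\
\abs{\scp\xi{(A_j-A_j^K)\eta}}&\le\sqrt{4\pi/K}\,\big(\norm{\nabla_j\xi}\,\norm{R\eta}+\norm{R\xi}\,\norm{\nabla_j\eta}\big).\label{eq:high}
\end{align}
\end{lemma}

\begin{proof}
The first bound is \eqref{eq:a}. For $\Lambda>K$, the vector-valued function $g_x(k)=k\abs k^{-3}e^{-ikx}\mathbf 1_{K<\abs k\le\Lambda}$ satisfies $\norm{g_x}^2\le4\pi/K$, and an integration by parts in $x_j$ gives
\[
\sqrt N\,\scp\xi{(A_j^\Lambda-A_j^K)\eta}=\scp{-i\nabla_j\xi}{a(g_{x_j})\eta}-\scp{a^*(g_{x_j})\xi}{-i\nabla_j\eta}.
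\]
By \eqref{eq:a}, the bound \eqref{eq:high} holds with $A_j^\Lambda$ in place of $A_j$. Hence the limit exists and satisfies \eqref{eq:high}.
\end{proof}

Thus $A_j$ is a sesquilinear form on $\cQ$. With the adjoint form $\scp\xi{A_j^*\eta}=\overline{\scp\eta{A_j\xi}}$, the meaning of \eqref{eq:H} is
\[
\HF=H_N^0+\sum_{j=1}^N(A_j+A_j^*).
\]
Lemma~\ref{lem:LY} with a large fixed $K$ gives $\pm(A_j+A_j^*)\le\frac12(-\Delta_j+R^2)+C$, and summing over $j$ gives $\pm(\HF-H_N^0)\le\frac12H_N^0+CN$. By the KLMN theorem \cite[Theorem X.17]{ReedSimon}, the form defines a self-adjoint operator with form domain $\cQ$. This operator commutes with permutations of the particles, and its restriction to $\mathcal H^{(N)}$ is the Fr\"ohlich Hamiltonian. We fix a universal constant $C_0$ such that
\begin{equation}\label{eq:L}
L:=N^{-1}\HF+C_0\ \ge\ 1+(2N)^{-1}H_N^0\qquad\text{on }\cQ .
\end{equation}

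Put $\norm\xi_*=\norm\xi+\norm{\nabla_1\xi}+\norm{R\xi}$. Lemma~\ref{lem:LY} with $K=1$, \eqref{eq:p} and \eqref{eq:L} show, respectively, that
\begin{equation}\label{eq:star}
\abs{\scp\xi{A_1\eta}}\le C\norm\xi_*\norm\eta_*,\qquad
\norm{p_1\xi}_*\le C\norm\xi_*,\qquad
\norm\Psi_*^2\le C\scp\Psi{L\Psi}
\end{equation}
for all $\xi,\eta\in\cQ$ and all symmetric $\Psi\in\cQ$.

Finally, let $h=-\Delta+\Phi_\varphi$, and let $h_j$ denote this operator acting on $x_j$. Applying \eqref{eq:Weyl} to $\cN$ and to $A_j^K$, and letting $K\to\infty$, we obtain the following identity of forms on $\cQ$:
\begin{multline}\label{eq:shift}
W^*(\sqrt N\varphi)\HF W(\sqrt N\varphi)\\
=\sum_{j=1}^N(h_j+A_j+A_j^*)+\cN+\sqrt N\big(a(\varphi)+a^*(\varphi)\big)+N\norm\varphi^2 .
\end{multline}

\section{Proof of the Main Theorem}\label{sec:main}

The theorem follows from two lemmas about the relative number of excitations. Whenever a state at time $t$ appears, $p_j$, $q_j$ and $h_j$ are formed with $(\psi_t,\varphi_t)$.

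\begin{definition}
In the setting of Theorem~\ref{thm:main}, let $\chi_t=W^*(\sqrt N\varphi_t)\Psi_{N,t}$ and
\begin{equation}
\beta(t)=\scp{\chi_t}{(q_1+N^{-1}\cN)\chi_t}=\norm{q_1\Psi_{N,t}}^2+b(\Psi_{N,t},\varphi_t).
\end{equation}
\end{definition}

The first lemma is standard; compare \cite{KP}.

\begin{lemma}\label{lem:trace}
Every unit vector $\Psi\in\mathcal H^{(N)}$ satisfies $\norm{q_1\Psi}^2\le a(\Psi,\psi)\le3\norm{q_1\Psi}$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma^{(1,0)}_\Psi$, $p=\proj\psi$ and $q=1-p$. The first inequality follows from $\norm{q_1\Psi}^2=\tr q(\gamma-p)$. For the second, use $\gamma-p=q\gamma+p\gamma q-\norm{q_1\Psi}^2p$ and $\tr\abs{q\gamma}\le\norm{q\gamma^{1/2}}_{\rm HS}\norm{\gamma^{1/2}}_{\rm HS}=\norm{q_1\Psi}$.
\end{proof}

The second lemma is proved in Section~\ref{sec:derivative}.

\begin{lemma}\label{lem:gronwall}
The function $\beta$ is Lipschitz continuous, and for almost every $t$,
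\begin{equation}
\abs{\dot\beta(t)}\le C\big(\beta(t)+c(\Psi_N)+N^{-1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:trace} gives $\beta(0)\le a(\Psi_N,\psi)+b(\Psi_N,\varphi)$. By Lemma~\ref{lem:gronwall} and Gr\"onwall's inequality,
\[
\beta(t)\le\big(a(\Psi_N,\psi)+b(\Psi_N,\varphi)+c(\Psi_N)+N^{-1/2}\big)e^{C\abs t}.
\]
Both claims follow, since $b(\Psi_{N,t},\varphi_t)\le\beta(t)$ and $a(\Psi_{N,t},\psi_t)\le3\sqrt{\beta(t)}$.
\end{proof}

\section{Bound on \texorpdfstring{$\norm{\nabla_2q_1\Psi}$}{the kinetic energy of a second particle}}\label{sec:variance}

The variance enters the proof only through the following lemma. The idea is that $\Psi$ is almost an eigenvector of $N^{-1}\HF$, and that $q_1$ commutes with this operator up to terms of order $N^{-1}$.

\begin{lemma}\label{lem:variance}
Let $N\ge2$, and let $\Psi\in\mathcal D(\HF)$ be a symmetric unit vector with $\abs{E(\Psi)}\le E_0$. Then
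\begin{equation}
\norm{\nabla_2q_1\Psi}^2\le C\big(\norm{q_1\Psi}^2+c(\Psi)+N^{-1}\big).
\end{equation}
\end{lemma}

\begin{proof}
The vector $q_1\Psi\in\cQ$ is symmetric in $x_2,\dots,x_N$, so \eqref{eq:L} gives
\[
\scp{q_1\Psi}{Lq_1\Psi}\ge\frac{N-1}{2N}\norm{\nabla_2q_1\Psi}^2\ge\frac14\norm{\nabla_2q_1\Psi}^2 .
\]
On the left we insert $q_1\Psi=\Psi-p_1\Psi$ in the second argument. The terms of $L$ that do not act on $x_1$ vanish between $q_1\Psi$ and $p_1\Psi$. With $E=E(\Psi)$, we get
\begin{align}
\scp{q_1\Psi}{Lq_1\Psi}&=\scp{q_1\Psi}{(N^{-1}\HF-E)\Psi}+(E+C_0)\norm{q_1\Psi}^2\notag\\
&\quad-N^{-1}\scp{q_1\Psi}{(-\Delta_1+A_1+A_1^*)p_1\Psi}.\label{eq:qLq}
\end{align}
The first term on the right has modulus at most $\norm{q_1\Psi}\sqrt{c(\Psi)}$. By \eqref{eq:star}, the last one has modulus at most $CN^{-1}\norm\Psi_*^2\le CN^{-1}$.
\end{proof}

\section{Proof of Lemma \ref{lem:gronwall} (time derivative of \texorpdfstring{$\beta(t)$}{beta})}\label{sec:derivative}

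We abbreviate $\chi=\chi_t$ and $\sigma=\sigma_{\psi_t}$. The vector $\chi$ is symmetric and lies in $\cQ$. Both $E(\Psi_{N,t})$ and $c(\Psi_{N,t})$ are independent of $t$. Hence \eqref{eq:classical}, \eqref{eq:WeylN} and \eqref{eq:star} give
\begin{equation}\label{eq:apriori}
\norm\chi_*+\norm{p_1\chi}_*+\norm{q_1\chi}_*\le C\qquad\text{for all }t\in\R .
\end{equation}

\subsection{An identity for the derivative}

Let $D_j=A_j-N^{-1/2}a(\sigma)$. The definition of $\sigma$ gives $p_1A_1^Kp_1=N^{-1/2}a(\mathbf 1_{\abs k\le K}\sigma)p_1$, and therefore $p_1D_1p_1=0$ as a form on $\cQ$. We claim that $\beta$ is Lipschitz continuous and that, for almost every $t$,
\begin{equation}\label{eq:identity}
\dot\beta(t)=-2\Im\scp{(1+p_1)\chi}{D_1q_1\chi}.
\end{equation}

Since $\Psi_N\in\mathcal D(\HF)$, formula \eqref{eq:Weyldot} shows that $t\mapsto\chi_t$ is differentiable in norm. Combining it with \eqref{eq:shift} and $i\dot\varphi_t=\varphi_t+\sigma$, we find
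\begin{equation}\label{eq:chi}
\scp\xi{i\dot\chi}=\Big\langle\xi,\Big(\sum_{j=1}^N(h_j+D_j+D_j^*)+\cN+\theta_t\Big)\chi\Big\rangle\qquad\text{for all }\xi\in\cQ,
\end{equation}
with a real number $\theta_t$.

\medskip
\noindent\textbf{Particles.} The projection $q_1$ is norm continuous in $t$. For fixed $\xi\in\cQ$, the equation $i\dot\psi_t=h\psi_t$ in $H^{-1}$ gives $\frac d{dt}\scp\xi{q_1\xi}=-2\Im\scp{q_1\xi}{h_1\xi}$. We use the product rule and \eqref{eq:chi} with $\xi=q_1\chi$. The terms of \eqref{eq:chi} that do not act on $x_1$ are then real, and so
\begin{align}
\frac d{dt}\scp\chi{q_1\chi}&=2\Im\scp{q_1\chi}{i\dot\chi}-2\Im\scp{q_1\chi}{h_1\chi}\notag\\
&=2\Im\big(\scp{q_1\chi}{D_1\chi}-\scp\chi{D_1q_1\chi}\big).\label{eq:dq}
\end{align}

\noindent\textbf{Phonons.} For $M\in\mathbb N$, the operator $\cN_M=\min\{\cN,M\}$ is bounded, preserves $\cQ$, and satisfies $[\cN_M,a_k]=-a_k\mathbf 1_{\cN\le M}$. We use \eqref{eq:chi} with $\xi=\cN_M\chi$. Now the terms that commute with $\cN$ are real, and the symmetry of $\chi$ gives
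\begin{align}
\frac d{dt}N^{-1}\scp\chi{\cN_M\chi}&=2\Im\big(\scp{\cN_M\chi}{D_1\chi}-\scp\chi{D_1\cN_M\chi}\big)\notag\\
&=-2\Im\scp\chi{D_1\mathbf 1_{\cN\le M}\chi}.\label{eq:dN}
\end{align}

\noindent\textbf{The sum.} By \eqref{eq:classical}, \eqref{eq:star} and \eqref{eq:apriori}, the right sides of \eqref{eq:dq} and \eqref{eq:dN} are bounded uniformly in $t$ and $M$. Also, $\mathbf 1_{\cN\le M}\chi\to\chi$ in $\cQ$. We may thus integrate in time and let $M\to\infty$ by dominated convergence. It follows that $\beta$ is Lipschitz continuous, with
\[
\dot\beta=-2\Im\big(\scp{p_1\chi}{D_1\chi}+\scp\chi{D_1q_1\chi}\big)
\]
almost everywhere. Since $p_1D_1p_1=0$, this is \eqref{eq:identity}.

\subsection{Estimate of the derivative}\label{sec:estimate}

Let $K\ge1$. We insert $D_1=-N^{-1/2}a(\sigma)+(A_1-A_1^K)+A_1^K$ into \eqref{eq:identity} and bound the three parts in turn.

\medskip
\noindent\textbf{The source term.} Since $(1+p_1)q_1=q_1$, the bounds \eqref{eq:a} and \eqref{eq:classical} give
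\begin{equation}\label{eq:T1}
\abs{\scp{(1+p_1)\chi}{N^{-1/2}a(\sigma)q_1\chi}}\le\norm\sigma\,\norm{q_1\chi}\,N^{-1/2}\norm{\cN^{1/2}\chi}\le C\beta .
\end{equation}

\noindent\textbf{High momenta.} We apply \eqref{eq:high}. The gradient factors are bounded by \eqref{eq:apriori}, the operator $R$ commutes with $p_1$, and $\norm{R\chi}^2\le\beta+N^{-1}$. Therefore
\begin{equation}\label{eq:T2}
\abs{\scp{(1+p_1)\chi}{(A_1-A_1^K)q_1\chi}}\le CK^{-1/2}\norm{R\chi}\le C\big(\beta+N^{-1}+K^{-1}\big).
\end{equation}

\noindent\textbf{Low momenta.} Put $\eta_j(k)=q_je^{-ikx_j}(1+p_j)\chi$, so that $\norm{\eta_j(k)}\le2$ and
\[
\scp{(1+p_1)\chi}{A_1^Kq_1\chi}=\int_{\abs k\le K}\frac{d^3k}{\abs k}\,\scp{\eta_1(k)}{N^{-1/2}a_k\chi}.
\]
As $a_k\chi$ is symmetric, we may replace $\eta_1$ by the average of $\eta_1,\dots,\eta_N$. By the Cauchy--Schwarz inequality,
\begin{align}
2\abs{\scp{(1+p_1)\chi}{A_1^Kq_1\chi}}&\le\beta+\int_{\abs k\le K}\frac{d^3k}{\abs k^2}\,\Big\|\frac1N\sum_{j=1}^N\eta_j(k)\Big\|^2\notag\\
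&\le\beta+\frac{16\pi K}N+\abs I .\label{eq:T3}
\end{align}
Here $16\pi K/N$ bounds the diagonal terms of the square, and the off-diagonal terms give rise to $I=\int_{\abs k\le K}d^3k\,\abs k^{-2}\scp{\eta_2(k)}{\eta_1(k)}$. (For $N=1$ we set $I=0$.) Operators acting on different particles commute, so
\[
I=\scp{(1+p_2)q_1\chi}{v_K(x_2-x_1)(1+p_1)q_2\chi},
\]
where
\[
v_K(x)=\int_{\abs k\le K}\frac{d^3k}{\abs k^2}\,e^{ikx}=\frac{4\pi}{\abs x}\int_0^{K\abs x}\frac{\sin s}s\,ds .
\]
The last integral is bounded, so $\abs{v_K(x)}\le C\abs x^{-1}$ uniformly in $K$. Hardy's inequality $\norm{\abs{x_2-x_1}^{-1}\xi}\le2\norm{\nabla_2\xi}$ and \eqref{eq:p} now give
\[
\abs I\le C\norm{\nabla_2(1+p_2)q_1\chi}\,\norm{q_2\chi}\le C\big(\norm{\nabla_2q_1\chi}^2+\beta\big).
\]
The Weyl operator does not act on the particles, so $\norm{\nabla_2q_1\chi}=\norm{\nabla_2q_1\Psi_{N,t}}$. Lemma~\ref{lem:variance}, whose constant is uniform in $t$ by \eqref{eq:classical}, therefore yields
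\begin{equation}\label{eq:I}
\abs I\le C\big(\beta+c(\Psi_N)+N^{-1}\big).
\end{equation}

\noindent\textbf{Conclusion.} From \eqref{eq:identity} and \eqref{eq:T1}--\eqref{eq:I} we obtain
\[
\abs{\dot\beta}\le C\big(\beta+c(\Psi_N)+K^{-1}+KN^{-1}\big).
\]
The choice $K=\sqrt N$ proves Lemma~\ref{lem:gronwall} and finishes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:product}}\label{sec:product}

For a symmetric unit vector $\Psi\in\cQ$ with $E=E(\Psi)$, define
\[
\tilde c(\Psi)=\norm{L^{1/2}\Psi-(E+C_0)L^{-1/2}\Psi}^2=\sup_{0\ne\xi\in\cQ}\frac{\abs{\scp\xi{(N^{-1}\HF-E)\Psi}}^2}{\scp\xi{L\xi}} .
\]
This quantity is conserved by the dynamics. The first term on the right of \eqref{eq:qLq} has modulus at most $\frac12\scp{q_1\Psi}{Lq_1\Psi}+\frac12\tilde c(\Psi)$. Hence Lemma~\ref{lem:variance}, and with it Theorem~\ref{thm:main}, holds with $\tilde c$ in place of $c$. For fixed $N$, the quantities $a$, $b$, $\tilde c$, $E$ and the map $e^{-i\HF t}$ are continuous in the norm of $\cQ$. Since $\mathcal D(\HF)$ is a form core, this version of the theorem extends to all symmetric unit vectors in $\cQ$ with $\abs{E(\Psi)}\le E_0$.

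Now let $\Psi_N=W\chi$ with $W=W(\sqrt N\varphi)$ and $\chi=\psi^{\otimes N}\otimes\Omega$, and allow $C$ to depend on $\norm\psi_{H^2}$. Then $a(\Psi_N,\psi)=b(\Psi_N,\varphi)=0$ and $E=\scp\psi{h\psi}+\norm\varphi^2$, so it suffices to prove $\tilde c(\Psi_N)\le C/N$. For $\xi\in\cQ$, formula \eqref{eq:shift} gives
\[
\scp{W\xi}{(\HF-NE)\Psi_N}=\Big\langle\xi,\sum_{j=1}^Nq_jh_j\chi+\sqrt Na^*(\varphi)\chi\Big\rangle+\sum_{j=1}^N\overline{\scp\chi{A_j\xi}} .
\]
The vectors $q_jh_j\chi$ are mutually orthogonal and have norm at most $\norm{h\psi}\le C$. The first scalar product is thus bounded by $C\sqrt N\norm\xi$. Only the one-phonon component of $\xi$ contributes to $\scp\chi{A_j\xi}$, and $R\le\sqrt{2/N}$ on states with at most one phonon. Lemma~\ref{lem:LY} with $K=1$ therefore gives $\abs{\scp\chi{A_j\xi}}\le CN^{-1/2}(\norm\xi+\norm{\nabla_j\xi})$. Since $W$ commutes with $\nabla_j$, we conclude from \eqref{eq:L} that
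\[
\abs{\scp{W\xi}{(N^{-1}\HF-E)\Psi_N}}^2\le\frac CN\Big(\norm\xi^2+\frac1N\sum_{j=1}^N\norm{\nabla_j\xi}^2\Big)\le\frac CN\scp{W\xi}{LW\xi}.
\]
As $W\cQ=\cQ$, this is the required bound.\qed

\end{document}
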